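\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\seq}{\subseteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\calclayout

\begin{document}

\title[Existential Closedness for $j$ and its derivative]{Complex Existential Closedness for the $j$-function and its derivative}
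\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Existential Closedness with Derivatives conjecture, in any number of variables, for systems of equations in $z_i$, $j(z_i)$ and $j'(z_i)$ which are not overdetermined as equations in the values of $j$ and $j'$. No assumption is made on the behaviour of the system at infinity, and the solutions are Zariski dense. In particular, the conjecture holds for all systems in $j(z_i)$ and $j'(z_i)$ with constant coefficients. One of the unknowns may also occur through $j''$. If $j'$ is replaced by a modular form of weight other than $0,\pm2$, the solutions can be found in the upper half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\h^+$ and $\h^-$ be the upper and lower half-planes, and extend the modular $j$-function to $\h:=\h^+\cup\h^-$ by $j(-z)=j(z)$. The functions $j,j',j''$ are algebraically independent over $\C(z)$ \cite{Mah}, and $j'''$ is a rational function of them. A system of polynomial equations in $z_i,j(z_i),j'(z_i),j''(z_i)$, $1\le i\le n$, is described by a variety $V\seq\C^{4n}$. One calls $V$ \emph{broad} if its projection to the coordinates belonging to any $m$ of the unknowns has dimension at least $3m$, which means that no subsystem is overdetermined.

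Aslanyan, Eterovi\'c and Kirby \cite{AEK} proved that broad systems can be solved in differentially closed fields, with $j$ replaced by its differential equation. The corresponding statement about the function itself is the conjecture of \emph{Existential Closedness with Derivatives}, or ECD \cite[Conjecture 1.6]{AK}. It predicts that a broad variety meets the graph of $(j,j',j'')$ provided it is \emph{free}, that is, it has no constant coordinates and satisfies none of the relations coming from the action of $\GL_2(\Q)$.

Without derivatives the complex problem is now settled. Eterovi\'c and Herrero \cite{EH} treated varieties with dominant projection to the $z$-coordinates. Aslanyan \cite{Asl} recently proved the general case, and showed that it is false unless the lower half-plane is admitted. Much less is known with derivatives. Aslanyan, Eterovi\'c and Mantova \cite{AEM} proved ECD for $n=1$. There are also results on certain equations in $j'$ alone \cite{EH,Gal}, and on blurrings of the graph \cite{AK}.

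The difficulty is as follows. The known arguments use modular transformations to move the unknowns towards the real line. This preserves $j$ but multiplies $j'$ by a large factor. One is therefore led to the leading terms of the equations, and these may be dependent, or solvable only at the cusp. In this paper we overcome this for the first derivative.

For $I\seq\{1,\dots,n\}$ write $\bar y_I:=(y_i)_{i\in I}$. We call an irreducible variety $V\seq\C^{3n}$, with coordinates $(\bar z,\bar y,\bar y')$, \emph{fibrewise broad} if for every $I$, including $I=\emptyset$, its projection to $(\bar z,\bar y_I,\bar y'_I)$ has dimension at least $n+|I|$. Thus $V$ projects dominantly to $\bar z$, and for generic $\bar z$ no $m$ of the pairs $(y_i,y_i')$ are subject to more than $m$ independent equations. For systems without derivatives this is exactly the hypothesis of Eterovi\'c and Herrero. Our main theorem is the following.

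\begin{theorem}\label{thm-main}
Let $V\seq\C^{3n}$ be a fibrewise broad variety with no constant coordinate. Then the points of $V$ of the form $(\bar z,j(\bar z),j'(\bar z))$, $\bar z\in\h^n$, are Zariski dense in $V$. The corresponding tuples $\bar z$ accumulate at every point of $\R^n$.
\end{theorem}

If the equations do not involve $\bar z$ explicitly, then fibrewise broadness is the same as broadness. So ECD holds for \emph{all} systems in $j(z_i)$ and $j'(z_i)$ with constant coefficients. Modular relations between the $y_i$ are allowed. We actually prove a more general statement (Theorem \ref{thm-general}) in which the coefficients are arbitrary functions meromorphic near a real point, such as $e^{z_1z_2}$ or $j''(z_1+\iu)$.

For modular forms of weight other than $0,\pm2$ the lower half-plane is not needed.

\begin{theorem}\label{thm-forms}
Let $f_1,\dots,f_n$ be non-zero meromorphic modular forms for $\SL_2(\Z)$, of weights different from $0$ and $\pm2$. Let $V\seq\C^{3n}$ be a fibrewise broad variety with no constant coordinate. Then the points of $V$ of the form $(\bar z,j(\bar z),f_1(z_1),\dots,f_n(z_n))$, $\bar z\in(\h^+)^n$, are Zariski dense in $V$.
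\end{theorem}

We can also allow one second derivative. For $n=1$ the next statement follows from the main theorem of \cite{AEM}, which we use in the proof.

\begin{theorem}\label{thm-second}
Let $V\seq\C^{3n+1}$ be an irreducible variety, with coordinates $(\bar z,\bar y,\bar y',y_1'')$ none of which is constant. Suppose that its projection to $(\bar z,\bar y_I,\bar y_I')$ has dimension at least $n+|I|$ whenever $1\notin I$, and its projection to $(\bar z,\bar y_I,\bar y_I',y_1'')$ has dimension at least $n+|I|+1$ whenever $1\in I$. Then the points of $V$ of the form $(\bar z,j(\bar z),j'(\bar z),j''(z_1))$, $\bar z\in\h^n$, are Zariski dense in $V$.
\end{theorem}

We do not prove ECD in full. Systems involving the second derivatives of several unknowns are not covered. Neither are varieties which fail to be fibrewise broad, apart from a class of split varieties treated in Section \ref{sect-split}.

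Let us describe the proof of Theorem \ref{thm-main}. Write $y=j(\tau)$ and $y'=w^2j'(\tau)$ with $\tau\in\h^+$. Then $(y,y')$ is a value of $(j,j')$ on $\h^+$ when $w=a-c\tau$ is a primitive vector of the lattice $\Z+\Z\tau$. We first cut $V$ by generic lines in the planes of weight $12$ forms and move the lines to infinity. This gives holomorphic families of points of $V$ on which every $w_i$ is large, however degenerate the leading terms are. We would then like the real coordinates $(a_i,c_i)$ of the $w_i$ to be local coordinates on these families, so that they take integer values. This can fail. The key observation is that $\h^-$ supplies a second lattice, $\iu(\Z+\Z\tau)$, and that the level curves of the two systems of real coordinates are transverse at every point. By multilinearity, one of the $2^n$ choices of half-planes is always non-degenerate. Rouch\'e's theorem then gives a solution.

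Several ingredients are borrowed. Rouch\'e's theorem is used for this problem in \cite{EH,AEM,Asl}, and approaching a rational point along the orbit of a unipotent matrix comes from \cite{AEM}. Studying algebraic branches near infinity and comparing them with a lattice is the method of \cite{BM,AKM} for exponential equations. The pair $(a,c)$ is a Betti coordinate in the sense of \cite{ACZ}. Unlike \cite{AEK,Asl}, the proofs of the three theorems above do not use Ax--Schanuel.

\section{Modular forms and approximation}

\subsection{Transformation laws}\label{sect-laws}

The extended $j$-function is invariant under $\GL_2(\Z)$. Let $\gamma\in\GL_2(\Z)$ have first column $(a,c)$ and determinant $\varepsilon$, let $\tau\in\h^+$, and put $z:=\gamma^{-1}\tau$. Then $z\in\h^{\varepsilon}$ and
\begin{equation}\label{eq-law}
j(z)=j(\tau),\qquad j'(z)=\varepsilon\,(a-c\tau)^2j'(\tau).
\end{equation}

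Let $E_2,E_4,E_6$ be the normalised Eisenstein series and $\Delta:=(E_4^3-E_6^2)/1728$ (see \cite{Zag}). Ramanujan's equations show that the formulas
\[
e_4=\frac{(y'/2\pi\iu)^2}{y(y-1728)},\qquad e_6=-\frac{(y'/2\pi\iu)^3}{y^2(y-1728)},\qquad
e_2=\frac{3y''}{\pi\iu\,y'}+\frac{4e_6}{e_4}+\frac{3e_4^2}{e_6}
\]
transform $(j,j',j'')$ into $(E_2,E_4,E_6)$ on $\h^+$. They define an isomorphism from $\{y(y-1728)y'\ne0\}$ onto $\{e_4e_6(e_4^3-e_6^2)\neq0\}$. We put
\[
A:=\frac{e_4^3-e_6^2}{1728}=\frac{(y'/2\pi\iu)^6}{y^4(y-1728)^3},\qquad B:=e_4^3=yA .
\]
The functions $y,y'$ are algebraic over $\C(A,B)$. If $y=j(\tau)$ and $y'=w^2j'(\tau)$, then
\begin{equation}\label{eq-AB}
A=w^{12}\Delta(\tau),\qquad B=w^{12}E_4(\tau)^3 .
\end{equation}

\subsection{Integer matrices}

\begin{lemma}\label{lem-matrix}
For every $x\in\Q$ there is a constant $C$ with the following property. Let $0<\eta<1$, $\varepsilon\in\{\pm1\}$, and $v\in\R^2$ with $\|v\|\ge C\eta^{-4}$. Then there is $\gamma\in\GL_2(\Z)$ of determinant $\varepsilon$ whose first column $v'$ satisfies $\|v'-v\|\le C\eta\|v\|$, and such that $|\gamma^{-1}\tau-x|\le C\eta$ whenever $\im\tau\ge\eta$ and $|\tau|\le\eta^{-1}$.
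\end{lemma}

\begin{proof}
The implied constants below depend only on $x$. Take an integer vector within distance $1$ of $2v/(\eta\|v\|)$ and divide it by the greatest common divisor of its entries. We get a primitive vector $e$ with $\|e\|\le3/\eta$ and $\bigl\|e/\|e\|-v/\|v\|\bigr\|\le\eta$. Complete it to a matrix $\gamma_1\in\SL_2(\Z)$ with columns $e,e^*$, where $\|e^*\|\le2\|e\|$. Fix $\gamma_2\in\GL_2(\Z)$ of determinant $\varepsilon$ with $\gamma_2x=\infty$ and first column $(\alpha,h)$, $h>0$. Put
\[
\gamma:=\gamma_1\begin{pmatrix}1&m\\0&1\end{pmatrix}\gamma_2,\qquad m\in\Z .
\]
Its first column is $v'=(\alpha+mh)e+he^*$. Choose $m$ so that $(\alpha+mh)\|e\|=\|v\|+O(1/\eta)$. Then $\|v'-v\|\le\eta\|v\|+O(1/\eta)\ll\eta\|v\|$, and $m\gg\eta\|v\|\ge C\eta^{-3}$ if $C$ is large.

For $\tau$ as in the statement, the numerator of $\gamma_1^{-1}\tau$ is $O(\eta^{-2})$ and its denominator has modulus at least $\eta$. So $\gamma_1^{-1}\tau=O(\eta^{-3})$, and $|\gamma_1^{-1}\tau-m|\gg C\eta^{-3}$ if $C$ is large. It remains to note that $\gamma^{-1}\tau=\gamma_2^{-1}(\gamma_1^{-1}\tau-m)$ and that $\gamma_2^{-1}\omega=x+O(1/|\omega|)$ as $\omega\to\infty$.
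\end{proof}

\subsection{Puiseux expansions}

Let $U\seq\C^n$ be a domain meeting $\R^n$, and let $k\supseteq\C$ be a field of meromorphic functions of $\bar z\in U$. We say that a statement holds for \emph{generic} $(\bar z,\bar s)\in U\times\C^N$ if it holds whenever certain finitely many elements of $k$ are holomorphic at $\bar z$, and a certain non-zero polynomial in $\bar s$ with coefficients among them does not vanish at $(\bar z,\bar s)$. A non-zero meromorphic function cannot vanish on an open subset of $\R^n$. Hence generic points exist with $\bar z\in\Q^n$ in any given open subset of $U$ meeting $\R^n$.

By a \emph{unit} we mean a nowhere vanishing holomorphic function. The next lemma is the classical theorem of Puiseux and Jung, with parameters.

\begin{lemma}\label{lem-puiseux}
Let $s_1,\dots,s_N,\sigma,t$ be algebraically independent over $k$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=0.9cm]
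\item Let $K$ be an extension of $k(\bar s,t)$ of degree $d<\infty$, let $e:=d!$, and let $f_1,\dots,f_r\in K^\times$. For generic $(\bar z^0,\bar s^0)$ there are $d$ embeddings of $K$, over $k(\bar s,t)$, into the field of meromorphic functions of $(\bar z,\bar s,t^{1/e})$ on a polydisc centred at $(\bar z^0,\bar s^0,0)$. Under each of them every $f_l$ is a rational power of $t$ times a unit.
\item If $K$ is instead an extension of $k(\bar s,\sigma,t)$ of degree $d$, then for some $M\in\mathbb N$ the same holds with the variables $\bigl(\bar z,\bar s,\sigma^{1/e},(t/\sigma^M)^{1/e}\bigr)$, every $f_l$ being a unit times $\sigma^\mu t^\nu$ for some $\mu,\nu\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii); for (i), omit $\sigma$. Let $\theta$ be a primitive element of $K$. Consider the discriminant and the non-zero coefficients of its minimal polynomial, together with the non-zero coefficients in the expressions of the $f_l^{\pm1}$ as polynomials in $\theta$. Substitute $t=\sigma^Mt_1$. If $M$ is large, each of these elements becomes a monomial in $\sigma^{\pm1},t_1^{\pm1}$ times a quotient of two polynomials in $\sigma,t_1$ over $k[\bar s]$ with non-zero constant terms. For generic $(\bar z^0,\bar s^0)$ these quotients are units on a polydisc centred at $(\bar z^0,\bar s^0,0,0)$.

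The roots of the minimal polynomial then form an unramified covering of the complement of $\{\sigma t_1=0\}$ in the polydisc. This complement has fundamental group $\Z^2$, so the roots become single-valued after extracting $e$-th roots of $\sigma$ and $t_1$. They are bounded by a power of $|\sigma t_1|^{-1}$, hence meromorphic. Each root defines an embedding under which $f_l$ and $1/f_l$ are holomorphic away from $\{\sigma t_1=0\}$. So the divisor of $f_l$ is supported on these two hyperplanes.
\end{proof}

\subsection{An application of Rouch\'e's theorem}

From now on $t$ is a small positive real number and $L:=\log(1/t)$. A quantity depending on $t$ is \emph{moderate} if it is $O(L^C)$ for some $C$, and \emph{negligible} if it is $O(t^c)$ for some $c>0$. For functions these bounds are meant uniformly on the domain. All constants are independent of $t$.

\begin{proposition}\label{prop-rouche}
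Let $\bar x\in\Q^n$. Suppose that for every small $t$ we are given a ball $\B\seq\C^n\times\C^N$ with coordinates $(\bar z,\bar s)$ and centre $o=(\bar x,0)$, holomorphic functions $\tau_1,\dots,\tau_n:\B\to\h^+$, vectors $v_1,\dots,v_n\in\R^2$, and for every $\bar v'\in(\R^2)^n$ a holomorphic map $G(\cdot\,;\bar v'):\B\to\C^N$. Assume the following.
\begin{enumerate}[label=\rm(\alph*),leftmargin=0.9cm]
\item The inverse of the radius of $\B$ and the functions $\tau_i$ and $1/\im\tau_i$ are moderate, and $1/\|v_i\|$ is negligible.
\item The map $G(\cdot\,;\bar v)$ is moderate, $G(o;\bar v)$ is negligible, and $\|G(\cdot\,;\bar v')-G(\cdot\,;\bar v)\|$ is at most a moderate multiple of $\max_i\|v_i'-v_i\|/\|v_i\|$.
\item The inverse of $\det\frac{\partial G}{\partial\bar s}(o;\bar v)$ is moderate.
\end{enumerate}
Then for all small $t$ and all $\bar\varepsilon\in\{\pm1\}^n$ there are matrices $\gamma_i\in\GL_2(\Z)$, with determinants $\varepsilon_i$ and first columns $v_i'$, and a point of $\B$ at which
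\[
G(\cdot\,;\bar v')=0\quad\text{and}\quad z_i=\gamma_i^{-1}\tau_i\quad(1\le i\le n).
\]
\end{proposition}

\begin{proof}
Let $H:=(\bar z-\bar x,\,G(\cdot\,;\bar v))$ and let $\Lambda$ be its derivative at $o$. Since $\Lambda$ is block triangular, (c) says that $1/\det\Lambda$ is moderate. By Cauchy's estimates, $\|\Lambda\|$ and the second derivatives of $H$ on the ball of half the radius are moderate. Hence so is $\|\Lambda^{-1}\|$. As $H(o)$ is negligible, there are constants $C_1,C_2$ such that, for small $t$,
\[
\|\Lambda u\|-\|H(o+u)-\Lambda u\|\ge L^{-C_2}\quad\text{whenever }\|u\|=L^{-C_1},
\]
and the closed ball of radius $L^{-C_1}$ about $o$ lies in $\B$.

Put $\eta:=L^{-C_3}$. For any fixed large $C_3$ and small $t$, condition (a) allows us to apply Lemma \ref{lem-matrix} to each $x_i,\varepsilon_i,v_i$, and the resulting estimate for $\gamma_i^{-1}\tau$ holds at all values of $\tau_i$. By (b), if $C_3$ is large enough then the map
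\[
H^*:=\bigl((z_i-\gamma_i^{-1}\tau_i)_i,\ G(\cdot\,;\bar v')\bigr)
\]
differs from $H$ by less than $L^{-C_2}$ on $\B$. Thus $\|H^*(o+u)-\Lambda u\|<\|\Lambda u\|$ for $\|u\|=L^{-C_1}$. By Rouch\'e's theorem in several variables \cite[Chapter IV, \S18]{Sha}, $H^*$ has a zero in $\B$.
\end{proof}

\section{Existential Closedness}

\subsection{Broad tuples}

We keep $U$ and $k$ as above, and work with generic points of varieties.

\begin{definition}
A tuple $(\bar y,\bar y')=(y_1,\dots,y_n,y_1',\dots,y_n')$ in a field extension of $k$ is \emph{broad over} $k$ if $y_i(y_i-1728)y_i'\ne0$ for all $i$, and $\td_kk(\bar y_I,\bar y_I')\ge|I|$ for all $I\seq\{1,\dots,n\}$.
\end{definition}

Broadness enters only through the following theorem, stated here for algebraic independence.

\begin{fact}[Rado \cite{Rad}]\label{fact-rado}
Let $S_1,\dots,S_r$ be finite subsets of a field extension of $k$. If the union of any $m$ of them has transcendence degree at least $m$ over $k$, then there is a tuple in $S_1\times\dots\times S_r$ which is algebraically independent over $k$.
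\end{fact}

\subsection{EC over fields of meromorphic functions}

The next lemma contains the observation about two lattices. In it, $y$ and $y'$ are two unrelated functions, and $A,B$ are formed from them as in Section \ref{sect-laws}.

\begin{lemma}\label{lem-two}
Fix $\zeta\in\C$ with $|\zeta|=1$ and $\zeta\ne1$. Suppose that for every small $t$ we are given holomorphic functions $y,y'$ on a ball with centre $o$ and moderate inverse radius. Assume that $y(y-1728)y'$ has no zeros, $A/A(o)$ is bounded, $\log^+|y(o)|=O(L)$, and
\[
\rho:=\max(|A(o)|,|B(o)|)\gg1/t .
\]
Then, after shrinking the ball by a moderate factor, there are a holomorphic function $\tau$ and, for each $\xi\in\{1,\zeta\}$, a vector $v^\xi\in\R^2$ and holomorphic functions $G^\xi(\cdot\,;v')$, $v'\in\R^2$, which satisfy the bounds in {\rm(a)} and {\rm(b)} of Proposition \ref{prop-rouche} and have the following properties.
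\begin{enumerate}[label=\rm(\roman*),leftmargin=0.9cm]
\item If $\gamma\in\GL_2(\Z)$ has first column $v'$ and determinant $\varepsilon$, then at any zero of $G^\xi(\cdot\,;v')$ we have $y=j(\gamma^{-1}\tau)$ and $y'=\varepsilon\xi\,j'(\gamma^{-1}\tau)$.
\item At $o$, the forms $dA/\rho$ and $dB/\rho$ are linear combinations, with moderate coefficients, of $dG^1(\cdot\,;v^1)$ and $dG^\zeta(\cdot\,;v^\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y$ omits $0$ and $1728$, it equals $j(\tau)$ for a holomorphic function $\tau$ with values in $\h^+$. We may assume that $\tau(o)$ lies in the standard fundamental domain, so that $\sqrt3/2\le\im\tau(o)=O(L)$. By the Schwarz--Pick lemma, after shrinking the ball by a factor $O(L)$ we have $|\tau-\tau(o)|\le1/4$, and hence $\im\tau\ge1/2$.

Choose holomorphic functions $w_\xi$ with $y'=\xi w_\xi^2j'(\tau)$, and put $w:=w_1$. On the fundamental domain $\max(|\Delta|,|E_4|^3)$ is bounded above and away from zero. So \eqref{eq-AB} gives $|w(o)|^{12}\asymp\rho\gg1/t$. Since $\Delta'/\Delta$ is bounded for $\im\tau\geq1/2$, it also shows that $w/w(o)$ is bounded. Let $v^\xi=(a,c)$ be the real vector with $w_\xi(o)=a-c\tau(o)$, and put
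\[
G^\xi\bigl(\cdot\,;(a',c')\bigr):=\frac{w_\xi-a'+c'\tau}{w_\xi(o)} .
\]
We have $|w(o)|/L\ll\|v^\xi\|\ll|w(o)|$. The function $G^\xi(\cdot\,;v^\xi)$ is bounded and vanishes at $o$. The bounds in (a) and (b) follow, and (i) is immediate from \eqref{eq-law}.

For (ii), all functions and forms are evaluated at $o$. Since $c=-\im w_\xi/\im\tau$, we have
\[
dG^\xi(\cdot\,;v^\xi)=\frac{dw}{w}+\kappa_\xi\,d\tau,\qquad
\kappa_\xi=\frac{c}{w_\xi}=\frac{\overline{w_\xi}/w_\xi-1}{2\iu\im\tau}=\frac{\xi\,\overline w/w-1}{2\iu\im\tau}.
\]
Therefore $|\kappa_\xi|\le2$ and
\[
|\kappa_\zeta-\kappa_1|=\frac{|\zeta-1|}{2\im\tau}\gg\frac1L .
\]
So $d\tau$ and $dw/w$ are linear combinations of the two forms $dG^\xi(\cdot\,;v^\xi)$ with coefficients $O(L)$. Finally, $\Delta$, $E_4$ and their derivatives are bounded on the fundamental domain. By \eqref{eq-AB}, $dA/\rho$ and $dB/\rho$ are thus linear combinations of $d\tau$ and $dw/w$ with bounded coefficients.
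\end{proof}

\begin{theorem}\label{thm-general}
Let $(\bar y,\bar y')$ be broad over $k$. Let $P_1,\dots,P_r,Q$ be polynomials over $k$ in $2n$ variables such that the $P_l$ vanish at $(\bar y,\bar y')$ and $Q$ does not. Let $\zeta_1,\dots,\zeta_n\ne1$ be complex numbers of modulus $1$, and let $O\seq U$ be an open set meeting $\R^n$. Then there are $\xi_i\in\{1,\zeta_i\}$ with the following property. For every $\bar\varepsilon\in\{\pm1\}^n$ there is $\bar z\in O\cap\prod_i\h^{\varepsilon_i}$ such that the coefficients of the $P_l$ and $Q$ are holomorphic at $\bar z$ and, with the coefficients evaluated at $\bar z$, the point
\[
\bigl(j(z_1),\dots,j(z_n),\ \varepsilon_1\xi_1j'(z_1),\dots,\varepsilon_n\xi_nj'(z_n)\bigr)
\]
is a zero of every $P_l$ and is not a zero of $Q$.
\end{theorem}

\begin{proof}
Let $K:=k(\bar y,\bar y')$, and form $A_i,B_i\in K$ from $y_i,y_i'$. By broadness and Fact \ref{fact-rado}, we can choose one element from each pair $\{A_i,B_i\}$ so that the chosen elements are algebraically independent over $k$. Their differentials are then linearly independent in $\Omega_{K/k}$. So if $p_1,\dots,p_n$ are new indeterminates, then
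\[
\bigwedge_{i=1}^n(dB_i-p_i\,dA_i)
\]
is a non-zero polynomial in $\bar p$. Hence the elements $B_i-p_iA_i$ are algebraically independent over $k(\bar p)$. Extend them by a tuple $\bar g$ to a transcendence basis of $K(\bar p)$ over $k(\bar p)$. Adjoin one more indeterminate $t$ and define $u_i$ by
\begin{equation}\label{eq-line}
B_i-p_iA_i=u_i/t .
\end{equation}
Then $\bar p,\bar u,\bar g,t$ are algebraically independent over $k$, and $K(\bar p,t)$ is a finite extension of $k(\bar p,\bar u,\bar g,t)$.

Apply Lemma \ref{lem-puiseux}(i) to the elements $A_i$, $y_i$, $y_i-1728$, $y_i'$ and $Q(\bar y,\bar y')$. Choose a generic centre $(\bar x,\bar p^0,\bar u^0,\bar g^0)$ with $\bar x\in O\cap\Q^n$ and all $u_i^0\ne0$, such that the coefficients of the $P_l$ and $Q$ are holomorphic at $\bar x$. Fix one of the embeddings and let $t$ be a small positive number. Then $y_i,y_i'$ become holomorphic functions of $(\bar z,\bar p,\bar u,\bar g)$ on a ball which does not depend on $t$. We take this ball small enough that the units are bounded above and away from zero, and that $\bar z\in O$. On the ball, every $P_l$ vanishes identically, $Q$ vanishes nowhere, and \eqref{eq-line} holds.

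For each $i$ we now let one of $p_i,u_i$ vary and freeze the other at its central value. If $|A_i|\ge1/t$ at the centre, we let $p_i$ vary and put $s_i:=p_i-p_i^0$. Otherwise we let $u_i$ vary and put $s_i:=u_i-u_i^0$. We also freeze $\bar g$. This leaves a ball with coordinates $(\bar z,\bar s)$ and centre $o=(\bar x,0)$. Put $\rho_i:=\max(|A_i(o)|,|B_i(o)|)$. Since $u_i^0\ne0$, equation \eqref{eq-line} gives
\begin{equation}\label{eq-rho}
\rho_i\asymp\max(|A_i(o)|,1/t).
\end{equation}
So Lemma \ref{lem-two} applies to each pair $y_i,y_i'$, with $\zeta=\zeta_i$. It gives $\tau_i$, $v_i^\xi$ and $G_i^\xi$ on a common smaller ball. Let $\theta_i^\xi$ be the differential of $G_i^\xi(\cdot\,;v_i^\xi)$ at $o$ with respect to $\bar s$.

\begin{claim}
The form $ds_i$ is a linear combination of $\theta_i^1$ and $\theta_i^{\zeta_i}$ with moderate coefficients.
\end{claim}

\begin{proof}
Differentiating \eqref{eq-line} at $o$ gives
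\[
dB_i-p_i^0\,dA_i=A_i\,dp_i+t^{-1}du_i=m_i\,ds_i,
\]
where $|m_i|=\max(|A_i(o)|,1/t)$ by the choice of $s_i$. By \eqref{eq-rho}, $|m_i|\asymp\rho_i$. Now apply Lemma \ref{lem-two}(ii).
\end{proof}

Substitute these expressions into $ds_1\wedge\dots\wedge ds_n$ and expand. We find that it is a linear combination, with moderate coefficients, of the $2^n$ forms
\[
\theta_1^{\xi_1}\wedge\dots\wedge\theta_n^{\xi_n},\qquad\xi_i\in\{1,\zeta_i\}.
\]
Hence for each $t$ there is a choice of $\bar\xi$ for which the coefficient of $ds_1\wedge\dots\wedge ds_n$ in this form has moderate inverse. For this choice, the map $G:=(G_1^{\xi_1},\dots,G_n^{\xi_n})$ and the vectors $v_i^{\xi_i}$ satisfy all the hypotheses of Proposition \ref{prop-rouche}.

Fix a sufficiently small $t$. For every $\bar\varepsilon$ the proposition gives a point of the ball at which $z_i=\gamma_i^{-1}\tau_i\in\h^{\varepsilon_i}$ and $G(\cdot\,;\bar v')=0$. By Lemma \ref{lem-two}(i), $y_i=j(z_i)$ and $y_i'=\varepsilon_i\xi_ij'(z_i)$ at this point.
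\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $U=\C^n$ and $k=\C(\bar z)$. The coordinate functions $(\bar y,\bar y')$ on $V$ form a broad tuple over $k$. Let the $P_l$ generate the ideal of $V$, and let $Q$ be any polynomial which does not vanish identically on $V$. Apply Theorem \ref{thm-general} with all $\zeta_i=-1$ and any open set $O$ meeting $\R^n$, and take $\varepsilon_i:=\xi_i$.
\end{proof}

\begin{remark}
Both half-planes are needed in Theorem \ref{thm-main}. Let $V$ be defined by $y_1=y_2$ and $y_1'=2y_2'$. If $z_1,z_2\in\h^+$ give a solution with $j'(z_1)\ne0$, then \eqref{eq-law} gives $(a-cz_1)^2=1/2$ for some integers $a,c$, which is impossible. In opposite half-planes the equation becomes $(a-cz_1)^2=-1/2$, which has solutions. This variety is not free, and we do not know whether $\h^+$ suffices for free varieties.
\end{remark}

\subsection{EC on the upper half-plane}

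\begin{proof}[Proof of Theorem \ref{thm-forms}]
Let $f_i$ have weight $2m_i$, so that $|m_i|\ge2$. Then $f_i=R_i(j)(j')^{m_i}$ for a non-zero rational function $R_i$. Denote the coordinate functions on $V$ by $(\bar z,\bar y,\bar\phi)$. As $y_i$ and $\phi_i$ are not constant, we can choose non-zero elements $y_i'$, algebraic over $\C(V)$, with $R_i(y_i)(y_i')^{m_i}=\phi_i$. The tuple $(\bar y,\bar y')$ is broad over $\C(\bar z)$.

Substitute $\phi_i=R_i(y_i)(y_i')^{m_i}$ into the equations of $V$ and into a given polynomial not vanishing identically on $V$. Clear denominators, and include the $y_i'$ and the denominators of the $R_i$ as factors of $Q$. Apply Theorem \ref{thm-general} with $\zeta_i=e^{2\pi\iu/m_i}\ne1$ and all $\varepsilon_i=1$. Since $\xi_i^{m_i}=1$, at the resulting point we have $R_i(j(z_i))(\xi_ij'(z_i))^{m_i}=f_i(z_i)$.
\end{proof}

\subsection{EC for split varieties}\label{sect-split}

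Because Theorem \ref{thm-general} allows transcendental coefficients, it also applies to some varieties without dominant projection. We use the following result.

\begin{fact}[Pila \cite{Pil}]\label{fact-pila}
Let $X$ be an irreducible complex variety, and let $a_1,\dots,a_m\in\C(X)$ be non-constant functions taking values in $\h^+$ near a smooth point of $X$. If no two of them are related by an element of $\GL_2^+(\Q)$, then the $3m$ germs $j(a_l),j'(a_l),j''(a_l)$ are algebraically independent over $\C(X)$.
\end{fact}

\begin{theorem}
Let $X\seq\C^n$ and $W\seq\C^{2n}$ be irreducible varieties with no constant coordinates. Suppose that for every $I$ the projection of $X\times W$ to $(\bar z_I,\bar y_I,\bar y_I')$ has dimension at least $2|I|$. Suppose also that no coordinate projection of $X$ is Zariski dense in a hypersurface defined over $\R$. Then the points of $X\times W$ of the form $(\bar z,j(\bar z),j'(\bar z))$ are Zariski dense in $X\times W$.
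\end{theorem}

\begin{proof}
Apply Fact \ref{fact-rado} over $\C$ to the sets $\{z_i,y_i,y_i'\}$, each listed twice. We get an algebraically independent set containing two elements of each triple. Choose it so that $S:=\{i: z_i\text{ is in the set}\}$ is as large as possible. Then $\bar z_S$ is a transcendence basis of $\C(X)$, for otherwise we could replace some $y_i'$, $i\notin S$, by $z_i$. The elements $y_i,y_i'$ with $i\notin S$ are algebraically independent over $\C(X)$. Let $k$ be the field they generate over $\C(X)$. Then $(\bar y_S,\bar y_S')$ is broad over $k$.

Parametrise a piece of $X$ by $\bar z_S$ near a real point. For $i\notin S$, the function $z_i$ is not identically real on the real points. Indeed, otherwise the hypersurface relating $z_i$ to a minimal set of coordinates from $\bar z_S$ would have a Zariski dense set of real points. So there is a ball $U\seq\C^S$ with real centre on which all these $z_i$ take values in $\h$. No two of them are related by an element of $\GL_2(\Q)$, again by the hypothesis on $X$.

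By Fact \ref{fact-pila}, applied to the functions $\pm z_i$, the assignment $y_i\mapsto j(z_i)$, $y_i'\mapsto j'(z_i)$ for $i\notin S$ embeds $k$ into the field of meromorphic functions on $U$. Now apply Theorem \ref{thm-general} to $(\bar y_S,\bar y'_S)$, as in the proof of Theorem \ref{thm-main}.
\end{proof}

\section{EC with a second derivative}

In this section we prove Theorem \ref{thm-second}. For $\tau\in\h^+$ and $v=(a,c)\in\C^2$ with $w:=a-c\tau\ne0$, put
\[
\Psi(\tau,v):=\Bigl(w^2E_2(\tau)+\frac{6\iu}{\pi}cw,\ w^4E_4(\tau),\ w^6E_6(\tau)\Bigr).
\]
If $v$ is the first column of $\gamma\in\SL_2(\Z)$, then $\Psi(\tau,v)=(E_2,E_4,E_6)(\gamma^{-1}\tau)$. The map $\Psi$ is a local biholomorphism. Indeed, $(\tau,w)\mapsto(w^4E_4,w^6E_6)$ has Jacobian a non-zero multiple of $w^9\Delta$, and the first coordinate then determines $c$. Give $e_2,e_4,e_6$ the weights $2,4,6$, so that replacing $v$ by $Tv$ multiplies $e_m$ by $T^m$.

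A point $(e_2,e_4,e_6)$ determines $v$ locally as a \emph{complex} vector, so we must first make $v$ nearly real. This is the step which we can carry out for only one unknown.

\begin{fact}[{\cite[Theorem 1.2]{AEM}}]\label{fact-aem}
Let $F\in\C[Y,Y',Y'']$ be non-constant and coprime to $Y(Y-1728)Y'$. Then the points $(j(z),j'(z),j''(z))$, $z\in\h^+$, lying on the surface $F=0$ are Zariski dense in it.
\end{fact}

\begin{lemma}\label{lem-real}
Let $Z\seq\C^3$ be an irreducible surface other than $\{e_4^3=e_6^2\}$. There is a holomorphic function $\tau(v)$, on a ball in $\C^2$ with real centre, such that $v\mapsto\Psi(\tau(v),v)$ is an immersion into $Z$. The image of the real points of the ball is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
Let $F$ define $Z$. The function $F(\Psi(\tau,(1,0)))=F(E_2,E_4,E_6)(\tau)$ is not identically zero, by \cite{Mah}. It has a zero $\tau^0$. This is classical if $Z$ is $\{e_4=0\}$ or $\{e_6=0\}$, and otherwise it follows from Fact \ref{fact-aem} and Section \ref{sect-laws}. By the Weierstrass preparation theorem, the zero set of $F\circ\Psi$ near $(\tau^0,(1,0))$ is a finite covering of a neighbourhood of $(1,0)$, unramified outside a proper analytic subset. That subset does not contain all nearby real points, which gives $\tau(v)$. The map is an immersion because $\Psi$ is a local biholomorphism. A polynomial vanishing on the image of the real points vanishes on the whole image, and hence on $Z$.
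\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
Let $k:=\C(\bar z)$ and $K:=\C(V)$, and let $Q\in K$ be a non-zero polynomial function. We must find a point of the required form at which $Q\ne0$. Form $e_2,e_4,e_6\in K$ from $y_1,y_1',y_1''$, and form $A_i,B_i$ from $y_i,y_i'$ for $i\ge2$.

Apply Fact \ref{fact-rado} to the pairs $\{A_i,B_i\}$ and two copies of $\{e_2,e_4,e_6\}$. As in the proof of Theorem \ref{thm-general}, two of the $e_m$ and the elements $B_i-p_iA_i$, $i\ge2$, are algebraically independent over $k(\bar p)$. Extend them by $\bar g$ to a transcendence basis of $K(\bar p)$ over $k(\bar p)$. Define $u_i$ by \eqref{eq-line} for $i\ge2$, and put $k_1:=k(\bar p,\bar u,\bar g)$. Then $k_1(t,e_2,e_4,e_6)$ has transcendence degree $2$ over $k_1(t)$, and $K(\bar p,t)$ is finite over it. Let $F$ be the irreducible polynomial over $k_1(t)$ relating $e_2,e_4,e_6$.

Normalise $F$ so that its part of highest weight $d$ has coefficients in $k_1[t]$, not all divisible by $t$. Let $F_0\ne0$ be the reduction of that part modulo $t$. Put $T:=t^{-N}$ and $\hat e_m:=T^{-m}e_m$. If the integer $N\geq1$ is large, then
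\[
\hat F(\hat e_2,\hat e_4,\hat e_6):=T^{-d}F(T^2\hat e_2,T^4\hat e_4,T^6\hat e_6)
\]
has coefficients regular at $t=0$, and reduces there to $F_0$.

\begin{claim}
There is a centre $(\bar x,\bar p^0,\bar u^0,\bar g^0)$, with $\bar x\in\Q^n$ and all $u_i^0\ne0$, for which the following holds. For every small $t$ there is a holomorphic family of points of $V$, parametrised by $(\bar z,\bar p,\bar u,\bar g)$ and two further variables $\bar r$ in a fixed ball around $(\bar x,\bar p^0,\bar u^0,\bar g^0,0)$, such that:
\begin{enumerate}[label=\rm(\arabic*),leftmargin=0.9cm]
\item $Q$ and all $y_i(y_i-1728)y_i'$ have no zeros. For $i\ge2$, equation \eqref{eq-line} holds, the ratio of $A_i$ to its central value is bounded, and $\log^+|y_i|=O(L)$.
\item $(e_2,e_4,e_6)=\Psi(\tau_1,T\hat v)$ for holomorphic $\tau_1$ and $\hat v$, where $\tau_1$, $1/\im\tau_1$ and $\hat v$ are moderate.
\item At the centre, $\hat v$ differs negligibly from a vector $\hat v^0\in\R^2$, and both $1/\|\hat v^0\|$ and $1/\det(\partial\hat v/\partial\bar r)$ are moderate.
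\end{enumerate}
\end{claim}

\begin{proof}
We shall apply Lemma \ref{lem-puiseux} to a list of elements which includes $Q$, $y_1''$, the $A_i$, and all $y_i$, $y_i-1728$, $y_i'$. This will give (1). All centres are taken generic, so that in particular the coefficients of $\hat F$ are holomorphic there at $t=0$.

\emph{Case 1: $F_0$ is not a scalar multiple of a power of $\hat e_4^3-\hat e_6^2$.}
Choose an irreducible factor $F_1$ of $F_0$ over $k_1$ which is not a multiple of $\hat e_4^3-\hat e_6^2$. Let $h$ be one of the $\hat e_m$ occurring in $F_1$, and let $\bar f$ be the other two. Then $h$ occurs in $\hat F$. So $\bar f$ is algebraically independent over $k_1(t)$, and $\hat F$ is, up to a scalar, the minimal polynomial of $h$ over $k_1(t,\bar f)$. Apply Lemma \ref{lem-puiseux}(i) with parameters $(\bar p,\bar u,\bar g,\bar f)$, adding $h$ to the list if $h\ne0$.

First choose $(\bar x,\bar p^0,\bar u^0,\bar g^0)$ so that the genericity condition of that lemma holds for a Zariski open dense set of values of $\bar f$, and so that the specialisation of $F_0$ is non-zero, while that of $F_1$ still involves $h$ and is not divisible by $\hat e_4^3-\hat e_6^2$. Let $Z$ be the surface defined by an irreducible factor of the latter which involves $h$. By Lemma \ref{lem-real} we can choose a point
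\[
(\bar f^0,h^0)=\Psi(\tau(\hat v^0),\hat v^0)\in Z,\qquad\hat v^0\in\R^2\setminus\{0\},
\]
outside any given proper subvariety of $Z$. We choose it so that $\bar f^0$ satisfies the genericity condition, $F_0(\bar f^0,\cdot)$ is not identically zero, and near this point the set $\{F_0=0\}$ coincides with $Z$ and is a graph over $\bar f$.

By Hurwitz's theorem, some root of $\hat F(\bar f^0,\cdot)$ tends to $h^0$ as $t\to0$. Choose an embedding which sends $h$ to this root. Since $h$ is zero or a power of $t$ times a unit, it is then holomorphic at $t^{1/e}=0$. Put $\bar r:=\bar f-\bar f^0$. Composing $(\bar f,h)$ with the local inverse of $\Psi$ gives functions $\tau_1,\hat v$, holomorphic in all the parameters and in $t^{1/e}$. When $t=0$ and all the parameters other than $\bar r$ are at the centre, the map $\bar r\mapsto(\bar f,h)$ is a local parametrisation of $Z$. So $\bar r\mapsto\hat v$ is then a local biholomorphism taking $0$ to $\hat v^0$. This gives (2) and (3).

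\emph{Case 2: $F_0$ is a scalar multiple of $(\hat e_4^3-\hat e_6^2)^m$.}
Here the family will approach the cusp. Make the birational change of coordinates
\[
\hat e_6=\lambda\hat e_4,\qquad\hat e_2=\lambda(1+\sigma).
\]
Then $\hat F$ becomes a monomial in $\lambda,\hat e_4$ times the irreducible relation between $\lambda,\sigma,\hat e_4$. At $t=0$ it reduces to a non-zero multiple of $\hat e_4^{2m}(\hat e_4-\lambda^2)^m$. So this relation involves $\hat e_4$, and $K(\bar p,t)$ is finite over $k_1(\lambda,\sigma,t)$. Apply Lemma \ref{lem-puiseux}(ii) with parameters $(\bar p,\bar u,\bar g,\lambda)$, at a generic centre with $\bar x\in\Q^n$ and $\lambda^0\notin\R$.

By Hurwitz's theorem we can choose the embedding so that, for a fixed small $\sigma\ne0$, we have $\hat e_4\to(\lambda^0)^2$ at the centre as $t\to0$. Then $y_1=1728\hat e_4/(\hat e_4-\lambda^2)$ tends to infinity. Hence $y_1$ is a unit times $\sigma^\mu t^{-\nu}$ with $\nu>0$.

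Write $\lambda=\omega^2$ near $\lambda^0=(\omega^0)^2$, and note that $\im\omega^0\ne0$. Let $\beta$ be a real number with $|\beta|\asymp1/L$ and sign opposite to that of $\im\omega^0$, to be specified below. Put
\[
\omega=\omega^0+r_1,\qquad\sigma=\frac{6\iu\beta}{\pi\omega^0}\,e^{r_2}.
\]
For small $t$ and $\bar r$ we are inside the polydisc of Lemma \ref{lem-puiseux}(ii), and (1) holds. Moreover $1/y_1$ is negligible. Below, $\approx$ denotes equality up to a negligible holomorphic function. By Cauchy's estimates such equalities may be differentiated.

We can solve $j(\tau_1)=y_1$ with $\tau_1\approx\frac{\iu}{2\pi}\log y_1$. Thus $\tau_1=\frac{\iu\nu}{2\pi}L+O(\log L)$, the derivatives of $\tau_1$ with respect to $\bar r$ are bounded, and $E_2,E_4,E_6\approx1$ at $\tau_1$. We have $(\hat e_4,\hat e_6)=(\hat w^4E_4(\tau_1),\hat w^6E_6(\tau_1))$ with $\hat w^2=\lambda E_4(\tau_1)/E_6(\tau_1)$, so we may take $\hat w\approx\omega$. Solving for the first coordinate of $\Psi$, we obtain (2) with $\hat v=(\hat a,\hat c)$, where
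\[
\hat c\approx\frac{\pi}{6\iu}\,\omega\sigma=\beta\,\frac{\omega}{\omega^0}\,e^{r_2},\qquad\hat a\approx\omega+\hat c\,\tau_1 .
\]

At the centre, $\hat v$ differs negligibly from $\hat v^0:=(\omega^0+\beta\tau_1,\beta)$. The central value of $\im\tau_1$ depends continuously on $\beta$ and equals $\frac{\nu}{2\pi}L+O(\log L)$. By the intermediate value theorem we can therefore choose $\beta$ so that $\im\omega^0+\beta\im\tau_1=0$. Then $\hat v^0$ is real, and $\|\hat v^0\|\ge|\beta|\gg1/L$. Finally, differentiating with respect to $\bar r$ at the centre gives, up to a negligible error,
\[
d\hat a\wedge d\hat c=(dr_1+\beta\,d\tau_1)\wedge\beta\Bigl(\frac{dr_1}{\omega^0}+dr_2\Bigr)=\beta\bigl(1+O(\beta)\bigr)\,dr_1\wedge dr_2 .
\]
This proves (3).
\end{proof}

We now conclude as in Theorem \ref{thm-general}. For $i\ge2$ choose the variable $s_i$ as there, and freeze the other parameters except $\bar z$ and $\bar r$. By (1), Lemma \ref{lem-two} applies with $\zeta=-1$ to each pair $y_i,y_i'$, $i\ge2$. Let $\theta_i^{\pm1}$ be the resulting differentials at the centre with respect to $(\bar r,\bar s)$. Differentiating \eqref{eq-line} again shows that $ds_i$ is a linear combination of $\theta_i^1$ and $\theta_i^{-1}$ with moderate coefficients. For the first unknown put
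\[
v_1:=T\hat v^0,\qquad G_1(\cdot\,;v_1'):=\hat v-v_1'/T\in\C^2,
\]
and let $\alpha$ be the wedge product of the differentials of the two components of $\hat v$ at the centre. Then
\[
\alpha\wedge ds_2\wedge\dots\wedge ds_n=\det\frac{\partial\hat v}{\partial\bar r}\;dr_1\wedge dr_2\wedge ds_2\wedge\dots\wedge ds_n .
\]
Expanding the left-hand side and using (3), we find signs $\xi_2,\dots,\xi_n$ for which the coefficient of $\alpha\wedge\theta_2^{\xi_2}\wedge\dots\wedge\theta_n^{\xi_n}$ has moderate inverse. So $G:=(G_1,G_2^{\xi_2},\dots,G_n^{\xi_n})$ satisfies the hypotheses of Proposition \ref{prop-rouche}, with $(\bar r,\bar s)$ in the role of $\bar s$.

Apply the proposition with $\varepsilon_1=1$ and $\varepsilon_i=\xi_i$ for $i\ge2$. At the resulting point of $V$ we have $Q\ne0$, and $(y_i,y_i')=(j(z_i),j'(z_i))$ for $i\ge2$. Moreover, $T\hat v$ is the first column of $\gamma_1\in\SL_2(\Z)$ and $z_1=\gamma_1^{-1}\tau_1$, so $(e_2,e_4,e_6)=(E_2,E_4,E_6)(z_1)$. By Section \ref{sect-laws}, this means that $(y_1,y_1',y_1'')=(j(z_1),j'(z_1),j''(z_1))$.
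\end{proof}

\end{document}
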